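# An elementary proof of Gorbachev's theorem on the Nikolskii extremal function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbachev proved that in odd dimensions the radial extremal function for the $L^1$ Nikolskii constant factors as $\Phi(z)\Phi(-z)$, where $\Phi$ satisfies a quadratic functional equation and a second-order differential equation, has exponential type $1/2$, and is $O(|x|^{-(d+1)/2})$ on the real line. We give a short proof of the whole theorem. The functional equation is the first-variation identity for one explicit test function. The differential equation then follows from the maximum principle. No asymptotic information about the zeros is needed.

## 1. Introduction

Let $PW_1^1(\mathbb R^d)$ be the space of entire functions of spherical exponential type at most $1$ that are integrable on $\mathbb R^d$. The Nikolskii constant is defined by
$$
\mathcal C_d^{-1}=\inf\{\|f\|_1:\ f\in PW_1^1(\mathbb R^d),\ f(0)=1\}.
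$$
Dai, Gorbachev and Tikhonov [3] showed that there is a unique radial extremal function $\varphi(|\cdot|)$, and that
$$
\varphi(z)=\prod_{k\ge1}\Bigl(1-\frac{z^2}{\tau_k^2}\Bigr),\qquad 0<\tau_1<\tau_2<\cdots,\qquad \sum_{k\ge1}\tau_k^{-2}<\infty. \tag{1}
$$
This formula is needed to state the theorem, and its standard proof is recalled in the Appendix. Put
$$
s_k=(-1)^{k-1}\tau_k,\qquad \Phi(z)=\prod_{k\ge1}\Bigl(1-\frac z{s_k}\Bigr),\qquad a=\frac1{2V_d\,\mathcal C_d},
$$
where $V_d$ is the volume of the unit ball. The product converges locally uniformly because $\sum 1/s_k$ and $\sum 1/s_k^2$ converge. Thus $\Phi$ is entire and $\varphi(z)=\Phi(z)\Phi(-z)$.

**Theorem** (Gorbachev [5, Theorem 1]). *Let $d\ge1$ be odd.*

**(a)** *There is an even polynomial $Q$, with $Q=0$ for $d=1$ and $\deg Q\le d-3$ for $d\ge3$, such that $R(z)=a+z^2Q(z)$ satisfies*
$$
z^{d+1}\bigl(\Phi'(z)\Phi(-z)+\Phi'(-z)\Phi(z)\bigr)-2R(z)\Phi(z)\Phi(-z)=-2a. \tag{2}
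$$

**(b)** *There is an even polynomial $K$, of degree $d+1$ and with leading coefficient $1/4$, such that*
$$
z^{d+1}\Phi''+\bigl((d+1)z^d-2R\bigr)\Phi'+(K-R')\Phi=0. \tag{3}
$$

**(c)** *The function $\Phi$ has exact exponential type $1/2$, and $\Phi(x)=O(|x|^{-(d+1)/2})$ as $x\to\pm\infty$.*

### Earlier proofs

The case $d=1$ is due to Bondarenko, Ortega-Cerdà, Radchenko and Seip [2], who start from $\ell^2$ asymptotics of the zeros.

Gorbachev [5] proves (a) using the Hermite–Biehler theorem, boundary values in BMO, a spectral gap for distributions and the Plancherel–Pólya inequality. For (b) he uses Gundersen's logarithmic derivative estimate, the zero-density theorem for the Cartwright class and Sturm comparison. His sequel [6] covers all dimensions and removes the Hermite–Biehler construction, but keeps the spectral gap argument and the method for (b).

The simplest earlier proof of (a) and (b) that I know is the independent one of Gonçalves, Radchenko and Ramos [4], which also covers all dimensions.

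### What is new

The contribution of this paper is the proof. Given (1), the only result it uses beyond first courses in real and complex analysis is Bernstein's inequality. The table compares it with the shortest earlier argument for each step.

| Step | Earlier argument | This paper |
|---|---|---|
| Identity (2) | A summation formula, then an interpolation formula, then a reciprocal formula with a constant fixed by a limit [4] | One test function |
| $K$ is a polynomial | Lindelöf's theorem, the theorem on quotients of functions of exponential type, zero-counting estimates on rays, and Phragmén–Lindelöf in a family of sectors [4] | The maximum principle in a disc |
| Degree and leading coefficient of $K$ | The zero-density theorem for the Cartwright class [4, 5, 6] | A rational function has a limit at infinity |
| Type $1/2$ | Fourier transform of (3) and the Paley–Wiener–Schwartz theorem [5] | The inequality $1+v\le e^v$ |

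Several ideas are borrowed. Testing against a derivative and subtracting a Taylor polynomial of $1/\varphi$ both come from [4]. The gain here comes from using a non-integrable function with integrable derivative, which yields (2) directly. Differentiating (2) goes back to [2].

Evaluation on the imaginary axis is also used in [4], where the limit of $\varphi'/\varphi$ is computed from the density of the zeros. We observe instead that the limit must exist because $K$ is a polynomial, so the type of $\varphi$ determines it. The multiplier $1-z^2/r^2$ in Section 4 is a classical device. The energy estimate in Section 5 is essentially that of [5].

## 2. Consequences of minimality

Write $n=d+1$ and $\sigma=\operatorname{sign}\varphi$. The letter $C$ denotes constants depending only on $d$.

Let $\mathcal E$ be the space of even entire functions $g$ of exponential type at most $1$ that are real on $\mathbb R$ and satisfy
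$$
\|g\|:=\int_0^\infty|g(x)|\,x^{d-1}\,dx<\infty .
$$
The real radial members of $PW_1^1(\mathbb R^d)$ are the functions $g(|\cdot|)$ with $g\in\mathcal E$, and $\|g(|\cdot|)\|_1=dV_d\|g\|$. So $\varphi$ minimizes $\|g\|$ subject to $g(0)=1$, and $\|\varphi\|=2a/d$. We record three standard facts.

**Type.** If $\varphi$ had type less than $1$, then $\varphi(\rho x)$, for some $\rho>1$, would be a competitor of smaller norm. By (1), $\max_{|z|=y}|\varphi(z)|=\varphi(iy)\ge1$. Hence
$$
\limsup_{y\to+\infty}\frac{\log\varphi(iy)}y=1. \tag{4}
$$

**First variation.** If $h\in\mathcal E$ and $h(0)=0$, then $\varepsilon\mapsto\|\varphi+\varepsilon h\|$ is minimal at $0$. By dominated convergence its derivative there is $\int_0^\infty\sigma h\,x^{d-1}dx$, which must vanish. Taking $h=g-g(0)\varphi$ gives
$$
\int_0^\infty\sigma g\,x^{d-1}\,dx=\frac{2a}d\,g(0),\qquad g\in\mathcal E. \tag{5}
$$
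We use this in the following form. Let $F$ be a real entire function of type at most $1$ with the same parity as $x^d$. Suppose that $F(x)=cx^d+O(x^{d+2})$ at $0$ and that $F'\in L^1(0,\infty)$. Then $g=F'/x^{d-1}$ lies in $\mathcal E$ and $g(0)=dc$, so
$$
\int_0^\infty\sigma F'\,dx=2ac. \tag{6}
$$

**Integrability.** Bernstein's inequality [1, §11.3] states that $\|f'\|_{L^1(\mathbb R)}\le\|f\|_{L^1(\mathbb R)}$ for integrable entire $f$ of exponential type at most $1$. Applied to $f=x^{d-1}\varphi$, it gives
$$
\int_1^\infty\bigl(|\varphi|+|\varphi'|\bigr)x^{d-1}\,dx<\infty. \tag{7}
$$

In Sections 3–5, $d$ is odd, and we use the notation
$$
L(z)=\frac{\Phi'(z)}{\Phi(z)}=\sum_{k\ge1}\frac1{z-s_k},\qquad
A(z)=\frac{L(z)+L(-z)}2=\sum_{k\ge1}\frac{s_k}{z^2-\tau_k^2}.
$$

## 3. Proof of (a)

Let $R$ be the sum of the terms of degree at most $d$ in the Taylor series of $a/\varphi$ at $0$. Since $\varphi$ is even and $d$ is odd, $R$ is even, $\deg R\le d-1$ and $R(0)=a$. So $R$ has the required form, and $a-R\varphi=O(x^{d+1})$ at $0$.

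Fix $t\in(0,\tau_1)$ and put
$$
c=\frac{R(t)-a/\varphi(t)}{t^{d+1}},\qquad
F(x)=\frac{x}{t^2-x^2}\Bigl[a-\bigl(R(x)-c\,t^2x^{d-1}\bigr)\varphi(x)\Bigr].
$$
By the choice of $c$, the bracket vanishes at $x=\pm t$. So $F$ is an odd real entire function of type at most $1$, and $F(x)=cx^d+O(x^{d+2})$ at $0$.

Also, $F$ is $ax/(t^2-x^2)$ plus $\varphi$ times a rational function that is $O(x^{d-2})$ at infinity. Hence $F'\in L^1(0,\infty)$ by (7), and (6) applies.

Set $\tau_0=0$. Then $\sigma=(-1)^k$ on $(\tau_k,\tau_{k+1})$, $F(\tau_0)=0$, and for $k\ge1$ we have $F(\tau_k)=a\tau_k/(t^2-\tau_k^2)$, which tends to $0$. Therefore
$$
2ac=\sum_{k\ge0}(-1)^k\bigl(F(\tau_{k+1})-F(\tau_k)\bigr)
=2\sum_{k\ge1}(-1)^{k-1}F(\tau_k)=2aA(t).
$$
This holds for every $t\in(0,\tau_1)$, so by the identity theorem
$$
A(z)=\frac{R(z)-a/\varphi(z)}{z^{d+1}}. \tag{8}
$$
Multiplying by $2z^{d+1}\Phi(z)\Phi(-z)$ gives (2). ∎

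Since $\varphi(iy)\ge1$, formula (8) also shows that
$$
A(iy)=O(1/y),\qquad y\to+\infty. \tag{9}
$$

## 4. Proof of (b)

Put
$$
N=z^n\Phi''+(nz^{n-1}-2R)\Phi'-R'\Phi,\qquad K=-N/\Phi .
$$
Then (3) holds by definition, and
$$
\frac K{z^n}=-L^2-L'-\Bigl(\frac nz-\frac{2R}{z^n}\Bigr)L+\frac{R'}{z^n}. \tag{10}
$$

**Step 1: $K$ is even and entire.** Since $z^n$ and $R$ are even, the derivative of (2) reads
$$
N(z)\Phi(-z)-N(-z)\Phi(z)=0 .
$$
So $K$ is even. A pole of $K$ would therefore be a common zero of $\Phi(z)$ and $\Phi(-z)$, and there is none.

**Step 2: $K$ is a polynomial.** Let $z=re^{i\theta}$ be nonreal, with $r\ge1$. For real $s$ we have $|z-s|=|r-se^{-i\theta}|\ge|s\sin\theta|$. Since $\sum s_k^{-2}<\infty$,
$$
|L'(z)|\le\sum_k\frac1{|z-s_k|^2}\le\frac C{\sin^2\theta},\qquad
|L(z)|=\Bigl|L(0)+\sum_k\frac z{s_k(z-s_k)}\Bigr|\le\frac{Cr}{|\sin\theta|}.
$$
By (10), $|K(z)|\sin^2\theta\le Cr^{n+2}$. On the circle $|z|=r$ we have $|1-z^2/r^2|=2|\sin\theta|$. Hence
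$$
\bigl|(1-z^2/r^2)^2K(z)\bigr|\le Cr^{n+2}
$$
on that circle, and also inside it by the maximum principle. Taking $|z|=r/2$ gives $K(z)=O(|z|^{n+2})$. By Liouville's theorem, $K$ is a polynomial.

**Step 3: the leading term of $K$ is $z^n/4$.** For $y>0$ we have $L(iy)=A(iy)-iB(y)$, where
$$
B(y)=\sum_k\frac y{y^2+\tau_k^2}=\frac12\,\frac{d}{dy}\log\varphi(iy)>0 .
$$
As $y\to+\infty$, dominated convergence gives $B(y)/y\to0$. Moreover $|L'(iy)|\le B(y)/y$. Together with (9), this shows that $L'(iy)$, $L(iy)/y$ and $L(iy)^2+B(y)^2$ all tend to $0$. So (10) becomes
$$
\frac{K(iy)}{(iy)^n}=B(y)^2+o(1).
$$
Since $K$ is a polynomial, the modulus of the left side has a limit in $[0,\infty]$. Hence $B(y)$ has a limit $b\in[0,\infty]$. Its averages have the same limit:
$$
b=\lim_{y\to\infty}\frac1y\int_0^yB(v)\,dv=\lim_{y\to\infty}\frac{\log\varphi(iy)}{2y}.
$$
By (4), $b=1/2$. Thus $K(iy)/(iy)^n\to1/4$, so $K$ has degree $n=d+1$ and leading coefficient $1/4$. ∎

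## 5. Proof of (c)

**Type.** Let $|z|=r$ and $x=\operatorname{Re}z$. For real $s\ne0$,
$$
\Bigl|1-\frac zs\Bigr|^2=\Bigl(1+\frac{r^2}{s^2}\Bigr)\Bigl(1-\frac{2xs}{r^2+s^2}\Bigr)
\le\Bigl(1+\frac{r^2}{s^2}\Bigr)\exp\Bigl(-\frac{2xs}{r^2+s^2}\Bigr).
$$
Multiplying over $s=s_k$ gives $|\Phi(z)|^2\le\varphi(ir)e^{2xA(ir)}$, with equality when $x=0$. By (9), for $r\ge1$,
$$
\varphi(ir)\le\max_{|z|=r}|\Phi(z)|^2\le C\varphi(ir).
$$
By (4), $\Phi$ has exact exponential type $1/2$.

**Decay.** The number $\nu=n/2$ is an integer. Put $u(x)=x^\nu\Phi(x)$ for real $x$ with $|x|\ge1$. Equation (3) becomes
$$
u''=\frac{2R}{x^n}\Bigl(u'-\frac\nu x\,u\Bigr)-\frac{K-R'}{x^n}\,u+\frac{\nu(\nu-1)}{x^2}\,u .
$$
Here $\deg R\le n-2$, and $K/x^n=1/4+O(x^{-2})$ because $K$ is even. Hence
$$
|u''+u/4|\le Cx^{-2}(|u|+|u'|).
$$
The energy $E=(u')^2+u^2/4$ therefore satisfies
$$
|E'|=2|u'|\,|u''+u/4|\le Cx^{-2}E .
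$$
By Gronwall's inequality, $E$ is bounded on $|x|\ge1$. So $u$ is bounded, that is, $\Phi(x)=O(|x|^{-(d+1)/2})$. This completes the proof of the theorem. ∎

## 6. Complements

Nothing in this section is needed for the theorem.

### The coefficient formulas

Equations (2) and (3) determine $R$ and $K$, so these are the polynomials of [5]. The descriptions of their coefficients given there also follow quickly.

Taking the even part of $z^n$ times (10) gives $K=2RA+O(z^n)$ at $0$. So $K-z^n/4$ is the sum of the terms of degree less than $n$ in the Taylor series of $2RA$.

Next write $d=2m+1$ and $R=\sum_{j=0}^m r_jz^{2j}$, and use the transform $\widehat h(\xi)=\int h(x)e^{-ix\xi}dx$. Let $h$ be real and even with $\widehat h\in C_c^\infty(-1,1)$, and put $H(x)=\int_0^xh$. Let $q$ be the sum of the terms of degree less than $d$ in the Taylor series of $H/\varphi$.

Apply (6) to $F=H-q\varphi$, for which $ac$ is the coefficient of $x^d$ in $RH$. The term $q\varphi$ contributes nothing to the integral, since it vanishes at $0$ and at every $\tau_k$. Hence
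$$
\int_{\mathbb R}\sigma h\,dx=4\sum_{l=0}^m\frac{r_{m-l}\,h^{(2l)}(0)}{(2l+1)!}.
$$
Since $\sigma$ is even, this says that
$$
\widehat\sigma(\xi)=4\sum_{l=0}^m\frac{(-1)^lr_{m-l}}{(2l+1)!}\,\xi^{2l}\quad\text{on }(-1,1),
$$
which is the relation used to define $Q$ in [5].

### Even dimensions

The simplification does not depend on $d$ being odd: it also gives the even-dimensional equations of [4, 6]. Let $d$ be even, define $R$ and $c$ as in Section 3, and put
$$
\Phi_1(z)=\prod_{k\text{ odd}}\Bigl(1-\frac{z^2}{\tau_k^2}\Bigr),\qquad
\Phi_2(z)=\prod_{k\text{ even}}\Bigl(1-\frac{z^2}{\tau_k^2}\Bigr).
$$
Now $a-R\varphi=O(x^{d+2})$ at $0$, and (6) applies to the even function
$$
F(x)=\frac t{t^2-x^2}\Bigl[a-\bigl(R(x)-c\,t\,x^d\bigr)\varphi(x)\Bigr].
$$
The computation in Section 3 gives (8) and (9) with
$$
A(z)=\sum_{k\ge1}\frac{(-1)^{k-1}z}{z^2-\tau_k^2}=\frac12\Bigl(\frac{\Phi_1'}{\Phi_1}-\frac{\Phi_2'}{\Phi_2}\Bigr).
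$$
Thus
$$
z^n(\Phi_1'\Phi_2-\Phi_1\Phi_2')-2R\,\Phi_1\Phi_2=-2a.
$$
The derivative of this identity is $N_1\Phi_2=N_2\Phi_1$, where
$$
N_j=z^n\Phi_j''+\bigl(nz^{n-1}+2(-1)^jR\bigr)\Phi_j'+(-1)^jR'\Phi_j .
$$
So $K=-N_1/\Phi_1=-N_2/\Phi_2$ is entire and odd. Steps 2 and 3 of Section 4 apply to $L=\Phi_1'/\Phi_1$. The sums in Step 2 now run over the zeros of $\Phi_1$, and in Step 3 we have $|L'(iy)|\le2B(y)/y$. Hence $N_j+K\Phi_j=0$ for $j=1,2$, where $K$ is a polynomial with leading term $z^{d+1}/4$.

## Appendix: the product formula

We recall the known proof of (1); see [3] and [5, §2].

Averaging over rotations and taking real parts does not increase the norm, so it suffices to minimize over $\mathcal E$. A minimizing sequence is uniformly bounded on $\mathbb R$ by Nikolskii's inequality $\|f\|_\infty\le\mathcal C_d\|f\|_1$. It is therefore bounded by a fixed multiple of $e^{|\operatorname{Im}z|}$ in the plane [1, §6.2]. Montel's theorem and Fatou's lemma give a minimizer $\varphi$. It satisfies (5), whose proof used only minimality.

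Suppose $\varphi$ had a nonreal zero or a multiple real zero $w$. Put $p(x)=x^2-w^2$ if $w$ is purely imaginary, and $p(x)=(x^2-w^2)(x^2-\bar w^2)$ otherwise. Then $p\ge0$ on $\mathbb R$ and $g=x^2\varphi/p\in\mathcal E$. But $g(0)=0$ and $\sigma g>0$ almost everywhere, which contradicts (5).

So all zeros are real and simple. Hadamard's theorem, applied to the function $\varphi(\sqrt z)$ of order at most $1/2$, gives (1). The product is infinite because $\mathcal E$ contains no nonzero polynomial.

Finally, if $\psi$ is another minimizer, then (5) gives $\int_0^\infty\sigma\psi\,x^{d-1}dx=\|\psi\|$. So $\psi$ has the same sign changes as $\varphi$, and hence the same product (1).
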